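\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\W{\mathrm{W}}
\def\V{\mathrm{V}}
\def\e{\mathrm{e}}
\numberwithin{equation}{section}

\begin{document}

\title{Multidegrees and projection areas via log-concave sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all products of projective spaces, and all dimensions, for
which the Hodge index inequalities characterize the classes of irreducible
subvarieties up to a multiple. The characterization fails for threefolds
in $(\PP^1)^5$, which disproves a conjecture of Huh, whereas it holds in
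codimension two for any three factors. We also disprove Huh's companion
conjecture on the areas of the planar coordinate projections of a convex
body in $\R^5$, even if limits are allowed. The positive results rest on
the realization of log-concave sequences by pairs of simplices, and the
negative ones on simultaneous equalities in the log-concavity conditions.
\end{abstract}

\maketitle

\section{Introduction}

Let $m=(m_1,\dots,m_r)$ be a tuple of integers $m_1\geq\dots\geq m_r\geq1$,
and let $\PP^m=\PP^{m_1}\times\dots\times\PP^{m_r}$, over an algebraically
closed field of arbitrary characteristic. We write $H_i$ for the
hyperplane class of the $i$-th factor and $\e_i$ for the $i$-th unit
vector. For $\alpha\in\N^r$ we put $|\alpha|=\sum_i\alpha_i$ and
$H^\alpha=\prod_iH_i^{\alpha_i}$, and $\alpha\leq m$ is meant
componentwise. An {\em array} of degree $d$ is a family
$p=(p_\alpha)_{|\alpha|=d}$ of non-negative rational numbers, not all zero.

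The class of an irreducible subvariety $X\subseteq\PP^m$ of dimension $d$
is given by the array of its {\em multidegrees} $p_\alpha=H^\alpha\cdot X$.
By \cite[Theorem~4.6]{BH} this array is {\em Lorentzian}, i.e.,
\begin{enumerate}
\item[i)] if $p_\alpha,p_\beta>0$ and $\alpha_i>\beta_i$, then
$p_{\alpha-\e_i+\e_j}>0$ for some $j$ with $\alpha_j<\beta_j$;
\item[ii)] for $|\gamma|=d-2$, the {\em Hessian}
$(p_{\gamma+\e_i+\e_j})_{i,j}$ has at most one positive eigenvalue.
\end{enumerate}
We ask when these conditions are sufficient. Let us call $(m,d)$
{\em complete} if every Lorentzian array of degree $d$ supported in
$\{\alpha\leq m\}$ is proportional to the multidegrees of an irreducible
subvariety of $\PP^m$. The codimension $|m|-d$ is denoted by $c$.

For $r=2$, a Lorentzian array is a log-concave sequence without internal
zeros. These are exactly the sequences of coefficients $\W_j(K;E)$ in the
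Steiner polynomials
\[
\vol(K+zE)=\sum_{j=0}^n\binom{n}{j}\W_j(K;E)z^j
\]
of convex bodies $K,E\subset\R^n$ with $\dim(K+E)=n$. This goes back to
Shephard \cite{She}; Henk, Hern\'andez Cifre and Saor\'\i n
\cite[Lemma~2.1]{HHS} gave explicit simplices $K,E$ for all such
sequences, including those with zeros. Passing to toric varieties, one
obtains the first of the following known cases. The last one is
elementary, see Lemma~\ref{l:operations}.

\begin{theorem}[{\cite[Theorem~21]{Hu12}, \cite[Theorem~1.8]{HHMWW}}]
\label{t:known}
The pair $(m,d)$ is complete if $r\leq2$, if $d\leq2$, or if $c\leq1$.
\end{theorem}

In the other direction, an example of Br\"and\'en and Huh (see
\cite{Hu22}) shows that $\bigl((3,2,1),3\bigr)$ is not complete. It has
codimension three, and codimension two was expected to behave better. For
a threefold in $(\PP^1)^5$ we write $q_{ij}$ for the multidegree
$H_kH_lH_h$, where $\{i,j,k,l,h\}=\{1,\dots,5\}$, and we set $q_{ii}=0$.
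Condition ii) then says that all $4\times4$ principal submatrices of
$(q_{ij})$ have at most one positive eigenvalue. By
\cite[Proposition~3.1]{HHMWW} this means that, for all distinct $i,j,k,l$,
\begin{equation}\label{e:ptolemy}
\sqrt{q_{ik}q_{jl}}\leq\sqrt{q_{ij}q_{kl}}+\sqrt{q_{jk}q_{il}}.
\end{equation}

\begin{conjecture}[{Huh, \cite[Conjecture~1.11]{Hu26}}]\label{co:alg}
Non-negative integers $q_{ij}$, $1\leq i<j\leq5$, are a rational multiple
of the multidegrees of an irreducible threefold in $(\PP^1)^5$ if and only
if they satisfy \eqref{e:ptolemy}.
\end{conjecture}

Our first result, for instance with $t=2$, disproves this conjecture.

\begin{theorem}\label{t:threefold}
Let $t>0$ be rational, $t\neq1$. The entries of
\[
(q_{ij})=\begin{pmatrix}
0&1&1&1&1\\
1&0&t^2&1&1\\
1&t^2&0&(1+t)^2&(1+t)^2\\
1&1&(1+t)^2&0&4\\
1&1&(1+t)^2&4&0
\end{pmatrix}
\]
satisfy \eqref{e:ptolemy}, but they are not proportional to the
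multidegrees of any irreducible threefold in $(\PP^1)^5$.
\end{theorem}

For three factors the situation is different, and there are new complete
pairs. Our main theorem decides all the cases not covered by
Theorem~\ref{t:known}.

\begin{theorem}\label{t:classification}
Let $r\geq3$, $d\geq3$ and $c\geq2$. Then $(m,d)$ is complete if and only
if $r=3$ and at least one of the conditions $c=2$, $m_1\leq2$, $m_2=1$
holds.
\end{theorem}

The same inequalities occur in convex geometry. For a convex body, i.e., a
non-empty compact convex set $A\subset\R^n$, let $A_I$ be its projection
onto the coordinate subspace $\R^I$, and let $q_{ij}(A)$ be the area of
$A_{ij}$. These areas satisfy \eqref{e:ptolemy} by the Aleksandrov-Fenchel
inequality. For $n=4$ there are no further restrictions
\cite[Theorem~1.4]{HHMWW}, and the next dimension is the subject of a
second conjecture.

\begin{conjecture}[{Huh, \cite[Conjecture~1.7]{Hu26}}]\label{co:convex}
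Non-negative real numbers $q_{ij}$, $1\leq i<j\leq5$, are the areas
$q_{ij}(A)$ of a convex body $A\subset\R^5$ if and only if they satisfy
\eqref{e:ptolemy}.
\end{conjecture}

A parallel conjecture on projections of codimension two was refuted by
Zhang and Zhao, but their example is a limit of projection volumes (see
the footnote to \cite[Conjecture~1.6]{Hu26}). The following counterexample
to Conjecture~\ref{co:convex} persists under perturbation.

\begin{theorem}\label{t:convex}
Let $n\geq5$. The numbers $q_{ij}=(i-j)^2$, $1\leq i<j\leq n$, satisfy
\eqref{e:ptolemy}, but they are not a limit of projection areas of convex
bodies in $\R^n$.
\end{theorem}

We do not prove the analogous strengthening of Theorem~\ref{t:threefold}:
whether its matrices are limits of multiples of multidegrees is left open.

Our positive results use a lemma of \cite{HHS}, where the realization of sequences by
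simplices turns a geometric problem into one on inequalities. In
Section~\ref{s:multipliers} we let these simplices act on arrays with any
number of indices. In Section~\ref{s:three} this action reduces the new
complete cases to arrays attaining two equalities, which we construct.
Section~\ref{s:codim} shows that with four factors two equalities can be
incompatible, and it contains the proofs of Theorems~\ref{t:threefold}
and~\ref{t:classification}. Theorem~\ref{t:convex} is proved in
Section~\ref{s:convex}.

\section{Log-concave sequences as multipliers}\label{s:multipliers}

An array $p$ of degree $d$ is {\em realizable} if there are semiample
$\mathbb{Q}$-divisors $D_1,\dots,D_r$ on an irreducible projective variety
of dimension $d$ such that $(D^\alpha)$ is a positive multiple of $p$.
Being realizable and being Lorentzian are both preserved by the
{\em rescalings} $p_\alpha\mapsto\lambda\mu^\alpha p_\alpha$, with
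$\lambda,\mu_1,\dots,\mu_r$ positive rationals.

We will often use the following standard fact. If $Z\to G$ is a dominant
projective morphism of irreducible varieties, then the components of the
geometric generic fibre are conjugate over the function field of $G$.
Hence, given finitely many divisors on $Z$,
\begin{equation}\label{e:fibre}
\parbox{0.82\textwidth}{their intersection numbers on any component of a
general fibre are a positive multiple of those on the whole fibre.}
\end{equation}

The starting point is the construction in \cite{HHS}, which we state with
a normalization that keeps the vertices rational.

\begin{lemma}[{\cite[Lemma~2.1 and its proof]{HHS}}]\label{l:simplices}
Let $w_0,\dots,w_n$ be a log-concave sequence of non-negative rationals,
with $w_j>0$ exactly for $a\leq j\leq b$. Then
\[
K=\conv\{0,\e_{a+1},\dots,\e_n\},\quad
E=\conv\Bigl\{0,\e_1,\dots,\e_a,\frac{w_{a+1}}{w_a}\e_{a+1},\dots,
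\frac{w_b}{w_{b-1}}\e_b\Bigr\}
\]
satisfy $n!\,\W_j(K;E)=w_j/w_a$ for all $j$.
\end{lemma}

The two simplices define semiample divisors with
$D_K^{n-j}D_E^j=n!\,\W_j(K;E)$ on a projective toric variety
\cite[s.~5.4]{Fu}. So the sequence is realizable.

The next two lemmas belong to the theory of operators preserving volume
polynomials, for which we refer to \cite{GHMSW,HHMWW}. We include proofs
of the cases that we need.

\begin{lemma}\label{l:operations}
Let $D_1,\dots,D_r,N$ be semiample $\mathbb{Q}$-divisors on an irreducible
projective variety $X$ of dimension $d$.
\begin{enumerate}
\item[i)] The numbers $N\cdot D^\alpha$, $|\alpha|=d-1$, form a realizable
array, unless all vanish.
\item[ii)] The numbers $D^\alpha$, $\alpha\leq m$, $|\alpha|=d$, are
proportional to the multidegrees of an irreducible subvariety of $\PP^m$,
unless all vanish.
\item[iii)] If two arrays satisfy $p'_{\alpha+\beta}=p_\alpha$ for a fixed
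$\beta\in\mathbb{Z}^r$, entries with a negative index being zero, then
$p'$ is realizable (respectively, Lorentzian) if and only if $p$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
After multiplication by a common integer, all divisors are base-point
free. For i) take a component of a general member of $|N|$, and apply
\eqref{e:fibre} to the incidence variety of points and members.

For ii) choose $m_i+1$ general sections of each $D_i$, and let $X'$ be the
closure of the graph of the resulting rational map to $\PP^m$. Let
$\alpha\leq m$. The first $\alpha_i$ sections of all the groups have
finitely many common zeros, $D^\alpha$ in number when counted with
multiplicities. The last section of each group vanishes at none of them,
so these points lie where the map is defined. Thus
$H^\alpha\cdot X'=D^\alpha$, and we take the image of $X'$ in $\PP^m$.

In iii) it suffices to consider $\beta=\e_i$. If $p'$ is realizable, so is
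$p$, by i) with $N=D_i$. Conversely, let $X$ realize $p$. On the bundle
$\PP\bigl(\mathcal O\oplus\mathcal O(D_i)\bigr)$ over $X$ the tautological
class $\xi$ is base-point free, and $\xi^{j+1}$ pushes forward to $D_i^j$.
Hence $\xi$ and the pull-backs of the $D_l$, $l\neq i$, realize $p'$.
Finally, the supports of $p$ and $p'$ are translates. The Hessians of $p'$
are those of $p$, together with matrices vanishing outside the $i$-th row
and column, and the latter have at most one positive eigenvalue.
\end{proof}

By ii), the pair $(m,d)$ is complete if and only if all Lorentzian arrays
of degree $d$ supported in $\{\alpha\leq m\}$ are realizable. The case
$c=1$ of Theorem~\ref{t:known} is i) with $X=\PP^m$.

\begin{lemma}\label{l:multiplier}
Let $p$ be a realizable array supported in $\{\alpha_i\leq n\}$, and let
$w_0,\dots,w_n$ be as in Lemma~\ref{l:simplices}. Then
$(w_{\alpha_i}p_\alpha)$ is realizable, unless it vanishes.
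\end{lemma}

\begin{proof}
Let $H$ be the hyperplane class of $\PP^n$. By
Lemma~\ref{l:operations}~ii) we may realize $p$ on a variety $X$ with
$D_i=f^*H$ for a morphism $f:X\to\PP^n$. By the same lemma and
Lemma~\ref{l:simplices} there are an irreducible $n$-dimensional variety
$T$ and morphisms $u,v:T\to\PP^n$ such that $(u^*H)^{n-j}(v^*H)^j$ is a
fixed positive multiple of $w_j$. For $g\in\mathrm{PGL}_{n+1}$ let
\[
Y_g=\bigl\{(x,y)\in X\times T:f(x)=g\,u(y)\bigr\}.
\]
By Kleiman's theorem \cite{Kl}, for general $g$ this set is empty or of
pure dimension $d$, and it supports a positive cycle of class
$\sum_j(f^*H)^j(u^*H)^{n-j}$. If we intersect this class with
$(v^*H)^{\alpha_i}\prod_{l\neq i}D_l^{\alpha_l}$, only the term
$j=\alpha_i$ survives, and we obtain a fixed multiple of
$w_{\alpha_i}p_\alpha$.

The total space of the family $(Y_g)$ is irreducible, since it is a bundle
over $X\times T$ whose fibres are cosets of the stabilizer of a point. By
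\eqref{e:fibre}, any component of a general $Y_g$ realizes the array.
\end{proof}

We will apply this with $(w_0,w_1,w_2)=(\theta,1,1)$ and $(1,1,\theta)$,
where $\theta\in[0,1]$ is rational.

\section{On products of three projective spaces}\label{s:three}

In this section $r=3$ and $\{i,j,k\}=\{1,2,3\}$. Recall that if a
symmetric matrix with non-negative entries has at most one positive
eigenvalue, then its principal minors of order two are non-positive, and
those of order three are non-negative.

\begin{proposition}\label{p:four}
Every Lorentzian array of degree $4$ supported in $\{\alpha\leq(2,2,2)\}$
is realizable.
\end{proposition}

\begin{proof}
Let $a_i=p_{(2,2,2)-2\e_i}$ and $b_i=p_{(1,1,1)+\e_i}$. The Hessians at
$2\e_i$ and at $\e_j+\e_k$ give, respectively,
\begin{equation}\label{e:ab}
a_ja_k\leq b_i^2\qquad\text{and}\qquad a_ib_i\leq2b_jb_k.
\end{equation}

Suppose first that some $b_i$ vanishes, say $b_3=0$. Then $a_1a_2=0$, say
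$a_1=0$. If also $a_2=0$, then $p$ is supported in
$\{\alpha\leq(2,2,1)\}$, which is a case with $c=1$. If $a_2>0$, then
$b_2=0$ by \eqref{e:ab}. Hence $\alpha_1=2$ on the support, and
Lemma~\ref{l:operations}~iii) reduces us to $r=2$.

Now let all $b_i>0$. Up to rescaling, $p$ is determined by the invariants
$\hat a_i=a_ib_i/(b_jb_k)$, and \eqref{e:ab} reads
$\hat a_j\hat a_k\leq1$, $\hat a_i\leq2$. We may assume that $\hat a_1$ is
the largest one. With $a=\max\{1,\hat a_1\}\in[1,2]$ we then have
\[
\hat a_1\leq a,\qquad \hat a_2\leq1/a,\qquad \hat a_3\leq1/a.
\]
The multiplier $(\theta,1,1)$ in the $i$-th index multiplies $a_i$ by
$\theta$ and fixes the other entries. By Lemma~\ref{l:multiplier} it
therefore suffices to realize the invariants $(a,1/a,1/a)$.

Let $Y\subset\PP^{(2,2,2)}$ be the closure of a general $4$-dimensional
linear subspace of the product of three affine planes. All its
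multidegrees equal $1$. For rational $\sigma\geq0$, the divisors
$H_1+\sigma H_3$, $H_2$, $H_3$ on $Y$ give
\[
(a_1,a_2,a_3)=\bigl(1,1,(1+\sigma)^2\bigr),\qquad
(b_1,b_2,b_3)=(1+2\sigma,1+\sigma,1).
\]
The invariants are $(a,1/a,1/a)$ with $a=(1+2\sigma)/(1+\sigma)$, which
takes every rational value in $[1,2)$. The divisors $H_2+H_3$, $H_2$,
$H_3$ give $a_1=a_2=a_3=b_2=b_3=1$ and $b_1=2$, which is the case $a=2$.
The entries with $\alpha_1>2$ are removed by
Lemma~\ref{l:operations}~ii).
\end{proof}

\begin{proposition}\label{p:three}
Every Lorentzian array of degree $3$ supported in $\{\alpha\leq(2,2,2)\}$
is realizable.
\end{proposition}

\begin{proof}
We write $w=p_{(1,1,1)}$ and $p_{ij}=p_{2\e_i+\e_j}$, and we call
$(p_{ij},p_{ik})$ the $i$-th row. The determinant of the Hessian at $\e_i$
gives
\begin{equation}\label{e:hexagon}
p_{ij}^2\,p_{ki}+p_{ik}^2\,p_{ji}\leq2w\,p_{ij}\,p_{ik}.
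\end{equation}
If the $i$-th row vanishes, then the translate of $p$ by $\e_i$ is covered
by Proposition~\ref{p:four}. If a row has exactly one zero, say
$p_{12}=0<p_{13}$, then $p_{21}=0$ by \eqref{e:hexagon}. So $\alpha_3\geq1$
on the support, and $p$ is a translate of an array of degree $2$. In both
cases we conclude by Lemma~\ref{l:operations}~iii).

Hence we may assume that all $p_{ij}>0$, and \eqref{e:hexagon} becomes
\[
(T_i)\qquad \frac{p_{ij}}{p_{ik}}\,p_{ki}
+\frac{p_{ik}}{p_{ij}}\,p_{ji}\leq2w.
\]
Multiplying the $i$-th row by a factor greater than $1$ does not change
$(T_i)$, and it increases the left hand sides of $(T_j)$ and $(T_k)$. We
enlarge one row in this way until some $(T_i)$ is an equality, and then we
enlarge the $i$-th row until there is a second equality. The factors are
rational, and both steps are undone by multipliers $(1,1,\theta)$. By
Lemma~\ref{l:multiplier} we may thus assume that $(T_2)$ and $(T_3)$ are
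equalities and that $(T_1)$ holds.

After rescaling, $p_{21}=p_{23}=\beta$, $p_{31}=p_{32}=\gamma$ and $2w=1$.
The two equalities say that $x:=p_{12}=1-\gamma$ and $y:=p_{13}=1-\beta$.
Then $(T_1)$ reads $(1-x)x^2+(1-y)y^2\leq xy$, i.e.,
\[
x^2-xy+y^2\leq(x+y)(x^2-xy+y^2).
\]
So $x+y\geq1$, that is, $\beta+\gamma\leq1$. Consequently, if
$h_1,h_2,h_3$ are the hyperplane classes of $(\PP^1)^3$, the divisors
\[
D_1=\frac{1-\beta-\gamma}{2}\,h_1+h_2+h_3,\quad
D_2=\frac{\beta}{2}\,h_1+h_3,\quad
D_3=\frac{\gamma}{2}\,h_1+h_2
\]
are semiample. They satisfy
\begin{gather*}
D_2^2D_1=D_2^2D_3=\beta,\qquad D_3^2D_1=D_3^2D_2=\gamma,\\
D_1^2D_2=1-\gamma,\qquad D_1^2D_3=1-\beta,\qquad D_1D_2D_3=1/2,
\end{gather*}
and Lemma~\ref{l:operations}~ii) finishes the proof.
\end{proof}

\section{On subvarieties of codimension two}\label{s:codim}

The obstruction behind Theorem~\ref{t:threefold} is already present in
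$\PP^2\times(\PP^1)^3$. We use the Hodge index theorem on a resolution of
an irreducible projective surface, in the following two forms. Let $L$ be
nef and $U\cdot L=0$. If $L^2>0$ and $U^2=0$, then $U\equiv0$. If $L^2=0$
and $L\not\equiv0$, then $U^2\leq0$, with equality only if $U$ is
numerically a multiple of $L$.

\begin{proposition}\label{p:rigid}
Let $X$ be an irreducible projective threefold with morphisms
$f:X\to\PP^2$ and $x_1,x_2,x_3:X\to\PP^1$, and let $L,H_1,H_2,H_3$ be the
pull-backs of the hyperplane classes. Suppose that, up to a common
positive factor and for some $t>0$,
\begin{equation}\label{e:numbers}
\begin{gathered}
L^2H_1=t^2,\qquad L^2H_2=L^2H_3=1,\qquad H_1H_2H_3=2,\\
LH_1H_2=(1+t)^2,\qquad LH_1H_3=LH_2H_3=1.
\end{gathered}
\end{equation}
Then $t=1$.
\end{proposition}

\begin{proof}
We have $L^3=0$ and $H_i^2=0$. Let
\[
M=H_1+H_2-2L,\qquad U=H_1+tH_2-t(1+t)H_3.
\]
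From \eqref{e:numbers} we get
\begin{equation}\label{e:equalities}
MLH_3=M^2H_3=0\qquad\text{and}\qquad UL^2=U^2L=0.
\end{equation}

{\em Step 1.} By \eqref{e:fibre} and \eqref{e:equalities}, on every
component of a general fibre of $x_3$ we have $L^2>0$ and $ML=M^2=0$. So
$M$ is numerically trivial on that fibre. Since a general fibre does not
contain a given irreducible surface $G\subset X$, it follows that
\begin{equation}\label{e:step1}
(H_1+H_2)H_3\cdot G=2LH_3\cdot G\qquad\text{for every such }G.
\end{equation}

{\em Step 2.} By \eqref{e:fibre} there is a dense open set
$B\subseteq\PP^2$ over which the fibres of $f$ are curves, on each
component of which the degrees of $H_1,H_2,H_3$ are a positive multiple of
$(t^2,1,1)$. Let $P\subset\PP^2$ be the finite set of points with a
$2$-dimensional fibre. We claim that
\begin{equation}\label{e:claim}
U\cdot\Gamma=(1+t)\,L\cdot\Gamma
\end{equation}
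for every irreducible curve $\Gamma\subset X$ such that $f(\Gamma)$ meets
$B$ and misses $P$.

If $f(\Gamma)$ is a point, both sides vanish. So let $C=f(\Gamma)$ be a
curve. As $C$ misses $P$, every component $\Sigma$ of $f^{-1}(C)$ is a
surface mapping onto $C$. A general line meets $C$ inside $B$, and hence
on $\Sigma$ we have
\[
L^2=0,\qquad (LH_1,LH_2,LH_3)=\nu\,(t^2,1,1)\quad\text{for some }\nu>0.
\]
In particular $UL=0$ on $\Sigma$, and so $U^2\cdot\Sigma\leq0$. The divisor
$f^*C$ is a positive combination of these components, and
$U^2\cdot f^*C=\deg(C)\,U^2L=0$. Therefore $U^2\cdot\Sigma=0$ for each of
them.

Choose $\Sigma$ containing $\Gamma$. Then $U\equiv\kappa L$ on $\Sigma$
for some $\kappa\in\R$. Let $y_{ij}=H_iH_j\cdot\Sigma$. Intersecting
$U\equiv\kappa L$ with $H_3$, $H_2$ and $H_1/t$ gives
\[
y_{13}+ty_{23}=\kappa\nu,\quad
y_{12}-t(1+t)y_{23}=\kappa\nu,\quad
y_{12}-(1+t)y_{13}=t\kappa\nu.
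\]
The last two equations yield $(1+t)(y_{13}-ty_{23})=(1-t)\kappa\nu$, and
with the first one we find $y_{13}=y_{23}=\kappa\nu/(1+t)$. On the other
hand, $y_{13}+y_{23}=2\nu$ by \eqref{e:step1}. Thus $\kappa=1+t$, which
proves \eqref{e:claim}.

{\em Step 3.} The morphism $(x_1,x_3):X\to\PP^1\times\PP^1$ is dominant,
because $LH_1H_3>0$. If $G$ is a $2$-dimensional component of $f^{-1}(P)$,
then $LH_3\cdot G=0$. So $H_1H_3\cdot G=0$ by \eqref{e:step1}, and $G$ does
not dominate $\PP^1\times\PP^1$. Hence a general fibre of $(x_1,x_3)$ is a
curve disjoint from $f^{-1}(P)$. Moreover, none of its components lies in
the proper closed subset $f^{-1}(\PP^2\setminus B)$. Summing
\eqref{e:claim} over these components, with their multiplicities, we get
\[
UH_1H_3=(1+t)\,LH_1H_3.
\]
By \eqref{e:numbers} this says that $2t=1+t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:threefold}]
For each set of four indices, the three square roots in \eqref{e:ptolemy}
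form one of the triples
\[
(1+t,1,t),\qquad(2,1,1),\qquad(2,1+t,1+t),\qquad(2t,1+t,1+t),
\]
and these satisfy the triangle inequalities. Suppose that a threefold
$X\subset(\PP^1)^5$ has multidegrees proportional to $(q_{ij})$. Compose
its projection to the last two factors with the quotient map
$\PP^1\times\PP^1\to\mathrm{Sym}^2\,\PP^1=\PP^2$. Then $L=H_4+H_5$, and the
intersection numbers of $L,H_1,H_2,H_3$ are proportional to those in
\eqref{e:numbers}. This contradicts Proposition~\ref{p:rigid}.
\end{proof}

\begin{remark}
The value $t=1$ has to be excluded. In that case the matrix is a rescaling
of the one with $q_{12}=4$ and all other off-diagonal entries $1$, which
is attained by a lattice polytope in \cite[Example~1.8]{Hu26}.
\end{remark}

Now we can put the pieces together.

\begin{proof}[Proof of Theorem \ref{t:classification}]
Let $r=3$, and let $p$ be a Lorentzian array of degree $d$ supported in
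$\{\alpha\leq m\}$. If $c=2$, the translate of $p$ by $(2,2,2)-m$ is
covered by Proposition~\ref{p:four}. If $m_1\leq2$, then $d\in\{3,4\}$,
and Proposition~\ref{p:four} or~\ref{p:three} applies. If $m_2=1$, then
$\alpha_1\geq d-2$ on the support, and $p$ is a translate of an array of
degree $2$. In each case $p$ is realizable, by
Lemma~\ref{l:operations}~iii) and Theorem~\ref{t:known}.

For the converse, we first list non-realizable Lorentzian arrays of degree
$3$ whose support is the whole set $\{|\alpha|=3,\ \alpha\leq\kappa\}$, for
three tuples $\kappa$. Such a support satisfies condition i).

For $\kappa=(1,1,1,1,1)$ we take Theorem~\ref{t:threefold}.

For $\kappa=(2,1,1,1)$ we take \eqref{e:numbers} with $t=2$. The Hessian
belonging to $L$ has zero diagonal, and the corresponding square roots are
$2,1,3$, so it has one positive eigenvalue. Apart from a zero row and
column, the other Hessians are
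\[
\begin{pmatrix}4&9&1\\9&0&2\\1&2&0\end{pmatrix},\qquad
\begin{pmatrix}1&9&1\\9&0&2\\1&2&0\end{pmatrix},\qquad
\begin{pmatrix}1&1&1\\1&0&2\\1&2&0\end{pmatrix}.
\]
Each has a negative principal minor of order two and non-negative
determinant, hence one positive eigenvalue. The array is not realizable,
by Lemma~\ref{l:operations}~ii) and Proposition~\ref{p:rigid}.

For $\kappa=(3,2,1)$ we take the example of Br\"and\'en and Huh,
\[
p_{300}=14,\quad p_{210}=8,\quad p_{120}=p_{201}=p_{111}=2,\quad p_{021}=1.
\]
Its three Hessians are singular and have a negative principal minor of
order two, so it is Lorentzian. It violates the reverse
Khovanskii-Teissier inequality
\[
(D_1^3)(D_2^2D_3)\leq3\,(D_1^2D_3)(D_1D_2^2),
\]
which holds for nef divisors on a projective threefold \cite{LX,JL}.

Suppose now that $(m,d)$ is not in the list of the theorem. If $r\geq5$,
if $r=4$, or if $r=3$, we choose the first, second or third tuple
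$\kappa$, respectively, and pad it with zeros. Then $\kappa\leq m$: for
$r=4$ because $|m|=d+c\geq5$, and for $r=3$ because $m_1\geq3$ and
$m_2\geq2$. Also $c\geq|\kappa|-3$, i.e., $0\leq d-3\leq|m|-|\kappa|$. So
there is $\beta\in\N^r$ with $\beta\leq m-\kappa$ and $|\beta|=d-3$. By
Lemma~\ref{l:operations}~iii), the translate of the above array by $\beta$
is Lorentzian and not realizable, and it is supported in
$\{\alpha\leq m\}$.
\end{proof}

\section{The $5$-dimensional projection problem}\label{s:convex}

We refer to \cite{Sch} for mixed volumes $\V$ and mixed area measures $S$.
Positive numbers $q_{ij}=q_{ji}$, with $i\neq j$ in
$\mathbb{Z}/5\mathbb{Z}$, are called {\em cyclic} if \eqref{e:ptolemy} is
an equality whenever $i,j,k,l$ are in cyclic order. This property is
invariant under $q_{ij}\mapsto\lambda_i\lambda_jq_{ij}$, $\lambda_i>0$, and
under rotations and reflections of the indices. The numbers $(i-j)^2$,
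$1\leq i<j\leq5$, are cyclic.

\begin{lemma}\label{l:cyclic}
No convex body $A\subset\R^5$ has cyclic projection areas.
\end{lemma}

\begin{proof}
Suppose that the $q_{ij}=q_{ij}(A)$ are cyclic, and let
$d_{ij}=\sqrt{q_{ij}}$. Translating and scaling the coordinates, we may
assume that $A_i=[0,1]$ for all $i$. For a triple $T$ of indices let $S_T$
be the surface area measure of $A_T$ in $\R^T$.

Let $J=(i,j,k,l)$ be in cyclic order. In $\R^J$ we consider $K=A_J$, the
segments $I_h=[0,\e_h]$, and
\[
Z=\gamma_iI_i+\gamma_kI_k,\qquad Z'=\gamma_jI_j+\gamma_lI_l,
\qquad\text{where }\gamma_h=\prod_{g\in J\setminus\{h\}}d_{gh}.
\]
We have $\V(K,K,I_g,I_h)=q_{J\setminus\{g,h\}}/12$ for $g\neq h$, and $0$
for $g=h$. Multiplying $d_{ik}d_{jl}=d_{ij}d_{kl}+d_{jk}d_{il}$ by
$d_{jk}d_{kl}d_{jl}$ gives
$\gamma_kq_{jl}=\gamma_jq_{kl}+\gamma_lq_{jk}$. This means that
$\V(K,K,Z,I_h)=\V(K,K,Z',I_h)$ for $h=i$, and by symmetry the same holds
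for all $h\in J$. Hence
\[
\V(K,K,Z,Z)=\V(K,K,Z,Z')=\V(K,K,Z',Z')>0.
\]
This is an equality in the Aleksandrov-Fenchel inequality, and so
$S(K,K,Z,\cdot)=S(K,K,Z',\cdot)$ by \cite[Theorem~7.4.2]{Sch}. Since
$3S(K,K,I_h,\cdot)=S_{J\setminus\{h\}}$ by \cite[Theorem~5.3.1]{Sch}, we
obtain
\begin{equation}\label{e:measures}
\gamma_iS_{jkl}+\gamma_kS_{ijl}=\gamma_jS_{ikl}+\gamma_lS_{ijk}
\end{equation}
as measures on the unit sphere of $\R^J$. In particular, $S_{jkl}$ is
concentrated on $\{u_j=0\}\cup\{u_l=0\}$.

We apply this to $J=(1,2,3,5)$ and to $J=(4,5,2,3)$. It follows that
$S_{235}$ is concentrated on $\{u_5=0\}\cup\{\pm\e_5\}$. On this set
$A_{235}$ has the same support function as the prism
$Q=A_{23}\times A_5\supseteq A_{235}$. Thus
$\vol(A_{235})=\V(A_{235},A_{235},Q)$, and this number is positive because
$\dim A_{235}\geq2$ and $\dim Q=3$. Minkowski's first inequality now gives
$\vol(A_{235})\geq\vol(Q)$, i.e., $A_{235}=Q$. By rotation,
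\begin{equation}\label{e:prism}
A_{i,i+1,i+3}=A_{i,i+1}\times A_{i+3}\quad\text{for all }i,
\end{equation}
and so $d_{ij}=1$ for non-adjacent $i,j$. We put $s_i=d_{i,i+1}$.

Next let $J=(1,2,3,4)$, so that $\gamma_2=s_1s_2$ and $\gamma_3=s_2s_3$.
Let $\ell^\pm$ be the lengths of the faces of $A_{34}$ with outer normals
$\pm\e_4$. By \eqref{e:prism}, the measures $S_{124}$ and $S_{134}$ have
mass $s_1^2$ and $\ell^\pm$ at $\pm\e_4$, whereas $S_{123}$ has none. Hence
\eqref{e:measures} yields $\gamma_3s_1^2\leq\gamma_2\ell^\pm$, i.e.,
$\ell^\pm\geq s_1s_3$. The body $A_{34}$ contains the trapezoid of height
$1$ spanned by these two faces, and therefore
\begin{equation}\label{e:trapezoid}
s_3^2=q_{34}\geq\frac{\ell^++\ell^-}{2}\geq s_1s_3.
\end{equation}
By rotation, $s_{i+2}\geq s_i$ for all $i$. So all $s_i$ coincide, and
equality holds throughout \eqref{e:trapezoid}. Thus $A_{34}$ is a
parallelogram with two edges orthogonal to $\e_4$. The reflection of the
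indices that exchanges $3$ and $4$ shows that it also has edges orthogonal
to $\e_3$. Hence $A_{34}$ is the unit square and all $s_i=1$. But the
equality in \eqref{e:ptolemy} for $(1,2,3,4)$ reads $1=s_1s_3+s_2$, a
contradiction.
\end{proof}

It remains to exclude sequences of bodies that degenerate.

\begin{proof}[Proof of Theorem \ref{t:convex}]
Inequality \eqref{e:ptolemy} for $(i-j)^2$ is Ptolemy's inequality on a
line. Projecting onto the first five coordinates, we may assume $n=5$.
Suppose that the projection areas $r^\nu_{ij}$ of a sequence of convex
bodies tend to $r_{ij}=(i-j)^2$. Let $\mu_i^\nu>0$ be the widths of these
bodies in the coordinate directions. Translating and scaling the
coordinates, we get bodies $A^\nu$ with $A_i^\nu=[0,1]$ and
\[
q_{ij}^\nu:=q_{ij}(A^\nu)=\frac{r_{ij}^\nu}{\mu_i^\nu\mu_j^\nu}.
\]
Along a subsequence, $A^\nu$ converges to a convex body $A$. The ratios
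$q^\nu_{ij}q^\nu_{kl}/(q^\nu_{ik}q^\nu_{jl})$ converge to the corresponding
ratios of $r$. So if all $q_{ij}(A)$ were positive, they would be cyclic.
By Lemma~\ref{l:cyclic}, one of them vanishes.

We have $q_{ij}(A)=0$ if and only if $x_i=x_j$ or $x_i=1-x_j$ on $A$. This
defines an equivalence relation on the indices; let $C$ be a class
containing two elements $i,j$. If $k\notin C$, the convergence of the
above ratios forces $q_{jl}(A)=0$ for both remaining indices $l$. Hence
$C$ has at least four elements. We claim that, for all distinct $i,j,k$,
\begin{equation}\label{e:triangle}
q^\nu_{ij}\leq\bigl(1+o(1)\bigr)\bigl(q^\nu_{ik}+q^\nu_{jk}\bigr).
\end{equation}
If one of the three indices is not in $C$, then two of the three areas
have the same positive limit and the third one tends to $0$, which gives
\eqref{e:triangle}.

So let $i,j,k\in C$ and $K=A^\nu_{ijk}$. Then $K$ tends to a diagonal of
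the unit cube, and it contains a translate of a segment $[0,v]$ with
$|v_i|,|v_j|,|v_k|\to1$. The function $b(u)=3\V(K,K,[0,u])$ is a seminorm
whose values at $\e_i,\e_j,\e_k$ are $q^\nu_{jk},q^\nu_{ik},q^\nu_{ij}$.
Thus
\[
|v_k|\,q^\nu_{ij}\leq|v_j|\,q^\nu_{ik}+|v_i|\,q^\nu_{jk}+b(v).
\]
By the monotonicity of mixed volumes and the Loomis-Whitney inequality
\cite{LW},
\[
b(v)\leq3\vol(K)\leq3\sqrt{q^\nu_{ij}q^\nu_{ik}q^\nu_{jk}}
\leq\frac32\sqrt{q^\nu_{ij}}\,\bigl(q^\nu_{ik}+q^\nu_{jk}\bigr).
\]
Since $q^\nu_{ij}\to0$, the claim follows.

Finally, let $\mu\neq0$ be an accumulation point of the vectors
$\mu^\nu/\max_i\mu_i^\nu$. Multiplying \eqref{e:triangle} by
$\mu_i^\nu\mu_j^\nu\mu_k^\nu/\max_h\mu^\nu_h$ and passing to the limit, we
get $\mu_kr_{ij}\leq\mu_jr_{ik}+\mu_ir_{jk}$. Five of these inequalities
are
\begin{gather*}
4\mu_2\leq\mu_1+\mu_3,\qquad4\mu_3\leq\mu_2+\mu_4,\qquad
4\mu_4\leq\mu_3+\mu_5,\\
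9\mu_1\leq16\mu_2+\mu_5,\qquad9\mu_5\leq16\mu_4+\mu_1.
\end{gather*}
Let $y=\mu_2+\mu_4$. The last two give $\mu_1+\mu_5\leq2y$, and then the
first three give $4y\leq2y+2\mu_3\leq5y/2$. So $y=0$, and hence $\mu=0$, a
contradiction.
\end{proof}

\begin{remark}
The numbers $(i-j)^2$ are proportional to the multidegrees of an
irreducible threefold in $(\PP^1)^5$. Indeed, let $\mathcal E$ be an
elliptic curve, and consider the abelian threefold in $\mathcal E^5$ given
by $\sum_iz_i=\sum_ii\,z_i=0$. The projection that forgets $z_i$ and $z_j$
has degree $(i-j)^2$ on it, and we may map each factor onto $\PP^1$. Thus
Conjectures~\ref{co:alg} and~\ref{co:convex} do not only fail: the two
problems have different answers.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} P. Br\"and\'en, J. Huh, Lorentzian polynomials,
{\it Ann. of Math.} {\bf 192} (2020), 821--891.

\bibitem{Fu} W. Fulton, {\it Introduction to Toric Varieties}, Princeton
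University Press, 1993.

\bibitem{GHMSW} L. Grund, J. Huh, M. Micha{\l}ek, H. S\"uss, B. Wang,
Linear operators preserving volume polynomials, preprint, 2025.

\bibitem{HHS} M. Henk, M. A. Hern\'andez Cifre, E. Saor\'\i n, Steiner
polynomials via ultra-logconcave sequences, arXiv:1112.4741.

\bibitem{HHMWW} D. Huang, J. Huh, M. Micha{\l}ek, B. Wang, S. Wang,
Realizations of homology classes and projection areas, arXiv:2505.08881.

\bibitem{Hu12} J. Huh, Milnor numbers of projective hypersurfaces and the
chromatic polynomial of graphs, {\it J. Amer. Math. Soc.} {\bf 25} (2012),
907--927.

\bibitem{Hu22} J. Huh, Combinatorics and Hodge theory, in:
{\it Proceedings of the International Congress of Mathematicians 2022}.

\bibitem{Hu26} J. Huh, Volume polynomials, arXiv:2601.13249.

\bibitem{JL} C. Jiang, Z. Li, Algebraic reverse Khovanskii--Teissier
inequality via Okounkov bodies, {\it Math. Z.} {\bf 305} (2023).

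\bibitem{Kl} S. L. Kleiman, The transversality of a general translate,
{\it Compositio Math.} {\bf 28} (1974), 287--297.

\bibitem{LX} B. Lehmann, J. Xiao, Correspondences between convex geometry
and complex geometry, {\it \'Epijournal G\'eom. Alg\'ebrique} {\bf 1}
(2017).

\bibitem{LW} L. H. Loomis, H. Whitney, An inequality related to the
isoperimetric inequality, {\it Bull. Amer. Math. Soc.} {\bf 55} (1949),
961--962.

\bibitem{Sch} R. Schneider, {\it Convex Bodies: The Brunn-Minkowski
Theory}, second edition, Cambridge University Press, 2014.

\bibitem{She} G. C. Shephard, Inequalities between mixed volumes of convex
sets, {\it Mathematika} {\bf 7} (1960), 125--138.

\end{thebibliography}

\end{document}
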